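\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\g}{\mathbf g}
\newcommand{\TT}{\mathbf T}
\newcommand{\B}{\mathfrak B}
\newcommand{\PP}{\mathfrak P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\title{Universality of Limit Distributions for Translation Flows.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
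We find all limit distributions of ergodic integrals of typical translation flows in genus at least two. Unless the integrals of a Lipschitz function of zero average grow more slowly than every power of time, every probability measure on the line with mean zero and variance at most one is a limit of their normalized distributions (Theorem~\ref{main}). In the space of continuous paths, by contrast, the limit measures of Bufetov's theorem all have compact support (Theorem~\ref{compact}).
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{Outline of the main results.}

Bufetov \cite{B} showed that the ergodic integrals of a typical translation flow, normalized to have variance one, do not converge in distribution. Their distributions follow an orbit of the Teichm\"uller flow and accumulate on a closed set of measures. This set was not identified. It was known to contain the delta-measure at zero and certain other measures with compact support, and \cite{B} asks whether a limit can have non-compact support.

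We prove that on the real line the limit set is as large as the normalization allows (Theorem~\ref{main}). For a typical flow and a fixed smooth function that is not a coboundary, the integrals obey the central limit theorem along one sequence of times, converge to a centred Poisson law along another, and so on through all centred laws. This holds in every stratum of genus at least two, whichever Lyapunov exponent governs the growth of the integrals.

We also answer the three questions posed in \cite{B}. The double cover on which the limit theorem is formulated is ergodic (Theorem~\ref{ergodic}). Limit measures in the space $C[0,1]$ always have compact support (Theorem~\ref{compact}), so the functional limit theorem behaves very differently from its one-dimensional marginal. Finally, continuous holonomy-invariant cocycles are H\"older for every ergodic measure (Proposition~\ref{continuous}).

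\subsection{H\"older cocycles and ergodic integrals.}

Let $\HH$ be a connected component of a stratum of abelian differentials $\X=(M,\omega)$ of genus $\rho\ge2$ and area one, and let $\Prob$ be the Masur--Veech probability measure on $\HH$. Write $h_t^+$ for the vertical flow of $\X$. Functions on $M$ are regarded as random variables with respect to the area.

Let $\g_s$ be the Teichm\"uller flow and $\mathbf A(s,\X)$ the Kontsevich--Zorich cocycle on $H^1(M,\R)$, which carries the Hodge norm and the cup product $\langle\,,\rangle$. By Forni \cite{F2} and Avila--Viana \cite{AV}, the Lyapunov exponents are $\pm\theta_i$ with
$$
1=\theta_1>\theta_2>\dots>\theta_\rho>0 .
$$
Let $E_{\pm i}(\X)$ be the corresponding Oseledets lines, and put $\theta_{\rho+1}=0$.

The space $\B^+(\X)$ consists of the additive cocycles $\Phi(p,t)$ over $h_t^+$ that are H\"older in $t$, uniformly in $p\in M$, and do not change when a vertical arc is moved horizontally without crossing a zero of $\omega$. The space $Lip^+_{w,0}(\X)$ of weakly Lipschitz functions of zero average is defined in \cite{B}; it contains all Lipschitz functions of zero average. We use the following results of \cite{B}, valid for almost every $\X$ and every $\eps>0$.

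\begin{enumerate}
\item[(B1)] There is a linear isomorphism $v\mapsto\Phi_v$ from $E_1\oplus\dots\oplus E_\rho$ onto $\B^+(\X)$. Regarded as a finitely-additive transverse measure for the horizontal foliation, $\Phi_v$ has cohomology class $v$ and depends only on $v$ and on that foliation. The class $[\Im\omega]$ gives $\Phi(p,t)=t$. The cocycle $\Phi_{\mathbf A(s,\X)v}(p,t)$ of $\g_s\X$ equals $\Phi_v(p,e^st)$.
\item[(B2)] If $i\ge2$ and $0\ne v\in E_i$, then $\Phi_v(\cdot,T)$ has zero mean and positive variance for $T>0$, and $\sup_p|\Phi_v(p,T)|=O(T^{\theta_i+\eps})$ as $T\to\infty$.
\item[(B3)] To each $f\in Lip^+_{w,0}(\X)$ there corresponds a cocycle $\Phi_f^+=\sum_{i\ge2}\Phi_{v_i}$, $v_i\in E_i$, such that, as $T\to\infty$,
$$
\sup_p\Big|\int_0^Tf(h_t^+p)\,dt-\Phi_f^+(p,T)\Big|=O(T^\eps).
$$
\end{enumerate}

\subsection{Limit distributions on the line.}

For a bounded non-constant random variable $\xi$, let $\St(\xi)$ be the distribution of $(\xi-\mathbb E\xi)/\sqrt{\Var\xi}$. As in \cite{B}, put
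$$
\mm[f,s;1]=\St\Big(\int_0^{e^s}f\circ h_t^+\,dt\Big).
$$
Let $\PP$ be the set of Borel probability measures $\mu$ on $\R$ with
$$
\int u\,d\mu(u)=0,\qquad \int u^2\,d\mu(u)\le1 .
$$
This is the weak closure of the set of measures with mean zero and variance one. In particular, every accumulation point of $\mm[f,s;1]$ lies in $\PP$.

\begin{theorem}\label{main}
For $\Prob$-almost every $\X\in\HH$ and every $f\in Lip^+_{w,0}(\X)$ with $\Phi_f^+\ne0$, the set of weak accumulation points of $\mm[f,s;1]$ as $s\to\infty$ is the whole of $\PP$. Moreover, for every weakly open set $\mathcal O$ meeting $\PP$, the set of $s>0$ such that $\mm[f,s;1]\in\mathcal O$ has positive lower density.
\end{theorem}

{\bf Remark.} By (B3), a function with $\Phi_f^+=0$ has integrals $O(T^\eps)$. If it is also of class $C^{1+\eps}$, then it is a coboundary; this follows from \cite{F1,F2,MMY}, as noted in \cite{B}. So a smooth function of zero average is either a coboundary or has all possible limit distributions.

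Centred measures with compact support are weakly dense among all probability measures. A diagonal argument therefore gives

\begin{corollary}
For $\X$ and $f$ as in Theorem~\ref{main} and for any Borel probability measure $\mu$ on $\R$, there are $T_n\to\infty$ and $a_n>0$ such that $a_n^{-1}\int_0^{T_n}f\circ h_t^+\,dt$ converges in distribution to $\mu$.
\end{corollary}

\subsection{Limit distributions in the space of paths.}

For $2\le i\le\rho$, let $\mathbf S^{(i)}\HH$ be the set of pairs $(\X,v)$ with $v\in E_i(\X)$, $|v|=1$. Let $\Prob^{(i)}$ be the lift of $\Prob$ that gives equal weight to $v$ and $-v$. The Teichm\"uller flow lifts to $\mathbf S^{(i)}\HH$ by means of the normalized cocycle.

\begin{theorem}\label{ergodic}
For $2\le i\le\rho$, the lifted flow is ergodic with respect to $\Prob^{(i)}$.
\end{theorem}

Let $\mathcal D_i^+(\X,v)$ be the distribution in $C[0,1]$ of the path
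$$
\tau\mapsto\Phi_v(\cdot,\tau)/\sqrt{\Var\Phi_v(\cdot,1)} .
$$
The two limit sets $\mathfrak N_1,\mathfrak N_2$ of \cite{B} are the supports of the images under $\mathcal D_2^+$ of the ergodic components of $\Prob^{(2)}$. By Theorem~\ref{ergodic} they coincide.

\begin{theorem}\label{compact}
Let $\X_n\in\HH$ have no horizontal and no vertical saddle connections, and let $\Phi_n\in\B^+(\X_n)$. If the distributions of the paths $\tau\mapsto\Phi_n(\cdot,\tau)$ converge weakly in $C[0,1]$, then the limit has compact support. In particular, every measure in $\mathfrak N_1=\mathfrak N_2$ has compact support.
\end{theorem}

Thus the Gaussian law is a limit on the line, but the Wiener measure is not a limit of the measures $\mathcal D_i^+$.

Let $\B_c^+(\X)\supset\B^+(\X)$ be the space obtained by requiring uniform continuity in place of the H\"older condition. The next statement is proved in \cite{B} when the Kontsevich--Zorich cocycle is isometric on its neutral subspace.

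\begin{proposition}\label{continuous}
For every ergodic $\g_s$-invariant probability measure on $\HH$, we have $\B_c^+(\X)=\B^+(\X)$ almost surely.
\end{proposition}

\subsection{Earlier work and the plan of the proof.}

The growth of ergodic integrals of translation flows was described by Zorich \cite{Z1} and Forni \cite{F2}. The limit theorem of \cite{B} was carried over to interval exchanges by Klimenko \cite{Kl}. For horocycle flows on compact surfaces the limit distributions have compact support \cite{FF,BF}. For sums of step functions over rotations, Gaussian limits along subsequences were obtained in \cite{Hu,CIL}. Voln\'y \cite{Vo} showed that a Baire generic $L^2$ function on an aperiodic ergodic system has all centred limit laws. In Theorem~\ref{main} the function is smooth and arbitrary, and only finitely many parameters are chosen generically.

The proof of Theorem~\ref{main} has three parts.

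In Section~\ref{four} we realize any centred law, approximately, by Birkhoff sums of a step function over an exchange of four intervals. We replace the exchange by a nearby one with two periodic components of coprime periods, on each of which the function has zero average. The Chinese remainder theorem then gives one time that acts on the two components as any two prescribed times. A small drift between the components shifts the two distributions in opposite directions, and we iterate. The idea of combining two powers of a map on two almost invariant sets appears in Chaika and Eskin's construction of self-joinings \cite{CE}.

In Section~\ref{profiles} we show that these Birkhoff sums are degenerate limits of cocycles in any stratum. In Section~\ref{flags} we use Dehn twists to show that the Oseledets flags have full support. This gives Theorem~\ref{ergodic} and allows us to pass from the exponent $\theta_2$ to all the others. The three parts are combined in Section~\ref{proofmain}.

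The argument is not effective, and it uses the Masur--Veech measure in an essential way.

{\bf Question.} For which other $SL(2,\R)$-invariant measures does Theorem~\ref{main} hold?

\section{Birkhoff Sums over an Exchange of Four Intervals.}\label{four}

\subsection{Periodic orbits.}

For $\la\in\R^4_{\ge0}\setminus\{0\}$, let $\TT_\la$ be the map that rearranges consecutive intervals $I_1,\dots,I_4$ of lengths $\la_1,\dots,\la_4$ in the order $2,4,3,1$. It translates $I_j$ by $(\Omega\la)_j$, where
$$
\Omega\la=(\la_2+\la_3+\la_4,\ -\la_1,\ \la_4-\la_1,\ -\la_1-\la_3).
$$
The form $[u,v]=u\cdot\Omega v$ is symplectic. Put $\ell(u)=u_1+\dots+u_4$. Since $(\Omega u)_1-(\Omega u)_2=\ell(u)$, we have
\begin{equation}\label{W}
W:=\{f\in\R^4: f_1=f_2\}=\Omega(\ker\ell).
\end{equation}

We identify $f\in\R^4$ with the function equal to $f_j$ on $I_j$. Write $S_r(\la,f)$ for the Birkhoff sum of length $r$, a random variable with respect to normalized Lebesgue measure. The points with a given finite itinerary form an interval whose length is continuous in $\la$. Hence, for fixed $r$, the distribution of $S_r(\la,f)$ is continuous in $(\la,f)$ for the quadratic Wasserstein metric $d_2$.

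A {\it cycle} of $\TT_\la$ is the vector $A\in\Z^4_{\ge0}$ that counts the visits of a periodic orbit to $I_1,\dots,I_4$ during its least period. The period is then $\ell(A)$.

\begin{lemma}\label{cycles}
Let $A_1,\dots,A_k$ be the cycles of periodic orbits of $\TT_\la$ whose itineraries are pairwise different up to shift.
\begin{enumerate}
\item Let $c_j\ge0$, not all zero. All orbits of the exchange with lengths $\sum c_jA_j$ are periodic and have one of these itineraries. The $j$-th itinerary occupies total length $c_j\ell(A_j)$.
\item We have $[A_j,\la]=0$ and $[A_i,A_j]=0$. The vectors $A_j$ are linearly independent, and so $k\le2$.
\item If a cycle $A$ has positive entries and $[A,e]=0$, then $A$ is a cycle of $\TT_{KA+e}$ for all large $K$.
\item Suppose that $\TT_\la$ satisfies Keane's condition and is uniquely ergodic. If $\la'$ is close to $\la$, then every cycle of $\TT_{\la'}$ is projectively close to $\la$.
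\end{enumerate}
\end{lemma}

\begin{proof}
Replace each point of the $j$-th orbit by an interval of length $c_j$, keeping the order of the points. The permutation of the points becomes an exchange of the same combinatorial type with lengths $\sum c_jA_j$. This proves (1).

The number $[A_j,\la]$ is the total translation over a period, so it vanishes. Applying this to the exchange with lengths $A_i+A_j$ gives $[A_i,A_j]=0$. By (1), the vector $\sum c_jA_j$ determines the non-negative coefficients $c_j$, which gives independence. An isotropic subspace of $\R^4$ has dimension at most two.

For (3), note that $\TT_A$ permutes unit intervals cyclically, by (1). The orbit of a midpoint avoids the discontinuities. For large $K$, the same point has the same first $\ell(A)$ symbols under $\TT_{A+e/K}$. Its total translation is $[A,A+e/K]=0$.

For (4), let $B_n$ be the matrix of the first $n$ steps of the Rauzy--Veech induction of $\TT_\la$. The open cones $B_n\R_{>0}^4$ contain $\la$, and by unique ergodicity they shrink to the ray through $\la$ \cite{V1,V2}. If $\la'$ lies in the $n$-th cone, every periodic itinerary of $\TT_{\la'}$ is a concatenation of the four return words of step $n$. The columns of $B_n$ count the letters of these words. So every cycle lies in the closure of the cone.
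\end{proof}

\subsection{The splitting lemma.}

Let $\mathcal U$ be the set of pairs $(\la,f)$ such that
$$
\la\in\R^4_{>0},\qquad \ell(\la)=1,\qquad f_1=f_2<f_4<f_3,\qquad f\cdot\la=0 .
$$

\begin{lemma}\label{split}
Let $(\la,f)\in\mathcal U$ and $\eps>0$. There exist two distinct cycles $A,B$ of the same exchange and a vector $f'\in W$ such that
\begin{enumerate}
\item $A/\ell(A)$ and $B/\ell(B)$ are within $\eps$ of $\la$, and $f'$ is within $\eps$ of $f$;
\item $f'\cdot A=f'\cdot B=0$;
\item the periods $\ell(A)$ and $\ell(B)$ are coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
Perturb $\la$ and add a small constant to $f$. By the Masur--Veech theorem \cite{Ma,V2}, we may then assume that Lemma~\ref{cycles}(4) applies to $\la$. By (\ref{W}) we have $f=\Omega u$, where $u\ne0$, $\ell(u)=0$ and $[\la,u]=0$.

Choose an integer vector $\la^0$, projectively close to $\la$, such that $N=\ell(\la^0)$ is prime. Let $A$ be a cycle of $\TT_{\la^0}$. It is projectively close to $\la$, so its entries are positive. There is $e^0\in\Z^4$ with
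$$
[A,e^0]=0,\qquad \gcd(\ell(A),\ell(e^0))=1 .
$$
Indeed, if $\ell(A)<N$, take $e^0=\la^0$. If $\ell(A)=N$, take $e^0=(0,A_4-A_1,A_1,0)$, for which $0<\ell(e^0)=A_4<N$.

The forms $\ell$ and $[\la,\cdot]$ are independent, as one sees by evaluating them at $\la$. Hence the rational plane $\{v:\ell(v)=[A,v]=0\}$ is close to the plane $\{v:\ell(v)=[\la,v]=0\}$, which contains $u$. Choose an integer vector $v$ in the first plane with direction close to that of $u$. For a large integer $n$, put
$$
e=e^0+nv,\qquad u'=e-\frac{\ell(e)}{\ell(A)}A .
$$
Then $[A,e]=0$, $\ell(e)=\ell(e^0)$ and $\ell(u')=0$. The vector $u'$ is non-zero and its direction is close to that of $u$. In particular, $e$ is not proportional to $A$.

For a large integer $K$, the vector $\la^1=KA+e$ is positive and projectively close to $\la$, and $A$ is a cycle of $\TT_{\la^1}$. This map permutes unit intervals, so $\la^1$ is a sum of its cycles. As $\la^1$ is not proportional to $A$, Lemma~\ref{cycles}(2) shows that there is exactly one other cycle $B$. It too is projectively close to $\la$.

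We have $e\in\Z A+\Z B$. So a common divisor of $\ell(A)$ and $\ell(B)$ divides $\ell(e)=\ell(e^0)$, and (3) follows. Finally, $u'$ lies in the isotropic plane $\spn(A,B)$. Thus $\Omega u'\in W$ vanishes on $A$ and on $B$, and we take for $f'$ a suitable positive multiple of $\Omega u'$.
\end{proof}

\subsection{Realization of an arbitrary distribution.}

\begin{proposition}\label{discrete}
Let $\mu_1,\dots,\mu_k$ be probability measures on $\R$ with mean zero and finite variance, and let $\eps>0$. There exist $(\la,f)\in\mathcal U$ and integers $r_1,\dots,r_k\ge0$ such that, for each $j$, the distribution of $S_{r_j}(\la,f)$ is at $d_2$-distance less than $\eps$ from $\mu_j$.
\end{proposition}

\begin{proof}
Say that a measure has {\it level} $n$ if it is the uniform distribution on a list of $2^n$ real numbers with sum zero, repetitions being allowed. Each $\mu_j$ can be approximated in $d_2$ by measures of any sufficiently large level. So we may assume that all the $\mu_j$ have level $n$. We argue by induction on $n$, for all $k$ at once. For $n=0$, take any point of $\mathcal U$ and $r_j=0$.

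Let $n\ge1$. Divide the list of $\mu_j$ into two halves, with means $s_j\ge0$ and $-s_j$. Then
$$
\mu_j=\tfrac12\,\mu_j'*\delta_{s_j}+\tfrac12\,\mu_j''*\delta_{-s_j},
$$
where $\mu_j'$ and $\mu_j''$ have level $n-1$. Apply the induction hypothesis to these $2k$ measures to get a pair $(\la,f)$ and times $r_j',r_j''$. By Lemma~\ref{split} and continuity, we find $A,B,f'$ such that the distributions of
$$
S_{r_j'}(A,f')\quad\text{and}\quad S_{r_j''}(B,f')
$$
are at distance less than $\eps$ from $\mu_j'$ and $\mu_j''$ respectively. We may also assume that $A$ and $B$ are positive and that $f_2'<f_4'<f_3'$.

Put $p=\ell(A)$, $q=\ell(B)$ and
$$
\tilde\la=\frac A{2p}+\frac B{2q}.
$$
By Lemma~\ref{cycles}(1), the map $\TT_{\tilde\la}$ has two invariant sets of measure $1/2$, on which it has the itineraries of $A$ and of $B$. Choose $\bar r_j\ge0$ with
$$
\bar r_j\equiv r_j'\pmod p,\qquad \bar r_j\equiv r_j''\pmod q .
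$$
The sums of $f'$ over both periods vanish. So $S_{\bar r_j}(\tilde\la,f')$ is distributed as $S_{r_j'}(A,f')$ on the first set and as $S_{r_j''}(B,f')$ on the second.

We now add the drift. The annihilator of $W$ is spanned by $z=(1,-1,0,0)$. Since $[z,A]=p\ne0$, the vector $z$ does not lie in the isotropic plane $\spn(A,B)$. Hence there is $g\in W$ with $g\cdot A=p$ and $g\cdot B=-q$. For small $\eta>0$ put
$$
\tilde f=f'+\eta g,\qquad n_j=pq\Big\lfloor\frac{s_j}{\eta pq}\Big\rfloor,\qquad r_j=\bar r_j+n_j .
$$
Then $(\tilde\la,\tilde f)\in\mathcal U$. Since both periods divide $n_j$,
$$
S_{r_j}(\tilde\la,\tilde f)=S_{\bar r_j}(\tilde\la,f')+\eta S_{\bar r_j}(\tilde\la,g)\pm\eta n_j ,
$$
with the sign $+$ on the first set and $-$ on the second. As $\eta\to0$, this converges uniformly to $S_{\bar r_j}(\tilde\la,f')\pm s_j$. By convexity of $d_2^2$, the distribution of the limit is at distance less than $\eps$ from $\mu_j$. The same therefore holds for small $\eta$.
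\end{proof}

\section{Profiles of Cocycles.}\label{profiles}

\subsection{The distributions attached to a profile.}

Let $\pi$ be a permutation of a finite alphabet. A {\it profile} $\phi$ over $\pi$ is a family of continuous functions
$$
\phi_\alpha:[0,h_\alpha]\to\R,\qquad h_\alpha>0,\qquad\phi_\alpha(0)=0,
$$
one for each letter $\alpha$. The {\it slope} of $\alpha$ is $s_\alpha=\phi_\alpha(h_\alpha)/h_\alpha$. Profiles converge if the heights $h_\alpha$ converge to positive limits and the functions $t\mapsto\phi_\alpha(th_\alpha)$ converge uniformly on $[0,1]$. To a word we assign the function obtained by placing the graphs of its letters end to end.

Given a non-negative vector $\la\ne0$, consider the special flow over the interval exchange $(\la,\pi)$ with roof $h_\alpha$ over $I_\alpha$, and its normalized Lebesgue measure. The profile defines an additive cocycle over this flow, equal to $\phi_\alpha(t)$ on an arc of length $t\le h_\alpha$ starting in $I_\alpha$. Let $\xi(\phi,\la,T)$ be the value of this cocycle at time $T$.

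The distribution of $\xi(\phi,\la,T)$ is determined by $\phi$ and by the probabilities of itineraries of length at most $T/\min h_\alpha+2$. It is therefore continuous in $(\phi,\la,T)$, including at vectors $\la$ with zero entries, and its support is locally uniformly bounded. So $\St(\xi)$ is continuous wherever $\xi$ is not constant.

Let $\E(\phi)\subset\PP$ be the weak closure of the set of measures $\St(\xi(\phi,\la,T))$, where $\la$ is positive, $T>0$ and $\xi$ is not constant. We have $\E(\psi)\subset\E(\phi)$ in each of the following cases.

\begin{enumerate}
\item[(i)] The profile $\psi$ is the restriction of $\phi$ to a subset of the alphabet. (Let the other lengths tend to zero.)
\item[(ii)] Every exchange with the permutation of $\psi$ is the first return map of an exchange with the permutation of $\phi$ to a subinterval meeting all orbits, with fixed return words, and $\psi$ consists of the functions of these words. (The special flows and the cocycles are the same.)
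\item[(iii)] We have $\psi_\alpha(t)=c\,\phi_\alpha(t/c')+c''t$ with $c,c'>0$.
\item[(iv)] The profile $\psi$ is a limit of profiles $\psi^{(n)}$ with $\E(\psi^{(n)})\subset\E(\phi)$.
\end{enumerate}

\subsection{Reduction to Birkhoff sums.}

\begin{proposition}\label{profile}
Let $\phi$ be a profile over the permutation $(4321)$ whose slopes are not all equal. Then $\E(\phi)=\PP$.
\end{proposition}

\begin{proof}
{\it Step 1: a convenient permutation.} Two steps of the Rauzy induction lead from $(4321)$ to
$$
\pi_0=\begin{pmatrix}b&a&d&c\\a&c&b&d\end{pmatrix}.
$$
The matrices of the induction are invertible, so the new slopes are again not all equal. We use four operations of type (ii) from $\pi_0$ to itself, given by their return words:
$$
\begin{array}{ll}
\tau_a:\ b\mapsto ab;&\qquad\tau_b:\ a\mapsto ab,\ c\mapsto cb;\\
\tau_d:\ c\mapsto dc;&\qquad\tau_c:\ d\mapsto dc,\ b\mapsto bc .
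\end{array}
$$
Here $\tau_d$ is one Rauzy step won by $d$, and $\tau_c$ is two Rauzy steps won by $c$. The other two are their mirror images, in which the interval is shortened from the left.

We can arrange that $s_a\ne s_c$. If $s_a=s_c\ne s_d$, apply $\tau_d$. If $s_a=s_c=s_d\ne s_b$, first apply $\tau_b$, which makes $s_c\ne s_d$. Replacing $\phi$ by $-\phi$ reflects $\E(\phi)$, and $\PP$ is invariant under reflection. So by (iii) we may assume that $s_a=0$ and $s_c=1$.

We need one more operation of type (ii). Given $\la'\in\R^4_{>0}$, put
$$
\la_a=\la_2',\qquad\la_b=\ell(\la'),\qquad\la_c=\la_3'+\la_4',\qquad\la_d=\la_3' .
$$
The first return map of $(\la,\pi_0)$ to $I_b$ is the map $\TT_{\la'}$ of Section~\ref{four}, with return words
\begin{equation}\label{words}
b,\qquad ba,\qquad bdc,\qquad bc .
\end{equation}

{\it Step 2: piecewise linear profiles.} Apply $\tau_a^m$ and $\tau_c^n$. The letters $a,b,c,d$ become the words $a$, $a^mbc^n$, $c$, $dc^n$. These contain $0,1,0,1$ blocks $c^n$ respectively.

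If these counts are $0,l,k,l$, then $\tau_d$ replaces $k$ by $k+l$, and $\tau_c$ replaces $l$ by $l+k$. So for any coprime positive integers $k,l$, a fixed product of $\tau_c$ and $\tau_d$ leads to the counts $0,l,k,l$. Now pass to the words (\ref{words}). The $j$-th of them consists of $a^m$, followed by $f_j$ blocks $c^n$ and a number of other letters that does not depend on $m$ and $n$. Here
\begin{equation}\label{f}
f=(l,\ l,\ 2l+k,\ l+k).
\end{equation}

Fix $\eta>0$ and take $m=\lfloor L/h_a\rfloor$, $n=\lfloor\eta L/h_c\rfloor$. Divide times and values by $L$, and let $L\to\infty$. The profiles converge to
$$
\psi_j^\eta(t)=\max(t-1,0),\qquad 0\le t\le1+\eta f_j ,
$$
a profile over the permutation of Section~\ref{four}. By (ii), (iii) and (iv), we have $\E(\psi^\eta)\subset\E(\phi)$.

{\it Step 3: discrete time.} Fix $\la\in\R^4_{>0}$ and an integer $r\ge1$. An arc of length $r$ that starts at a height between $\eta r\max f_j$ and $1$ passes through the sloping parts of exactly $r$ consecutive letters. On such an arc the cocycle equals $\eta S_r(\la,f)$. The remaining starting points have measure $O(\eta)$, and the cocycle is $O(\eta)$ everywhere. Hence, as $\eta\to0$, the variables $\eta^{-1}\xi(\psi^\eta,\la,r)$ stay bounded and converge in distribution to $S_r(\la,f)$. It follows that
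$$
\St(S_r(\la,f))\in\E(\phi)
$$
whenever this sum is not constant.

Adding a constant to $f$, or multiplying it by a positive number, does not change $\St(S_r(\la,f))$. Up to these operations, the vectors (\ref{f}) are dense in the cone $f_1=f_2<f_4<f_3$. So the inclusion holds for all $(\la,f)\in\mathcal U$. By Proposition~\ref{discrete}, the closed set $\E(\phi)$ contains every measure of mean zero and variance one. Therefore $\E(\phi)=\PP$.
\end{proof}

\section{The Oseledets Flags.}\label{flags}

\subsection{Full support.}

In this section we work with marked differentials of arbitrary area lying over $\HH$. Their period coordinates are the relative classes $\x=[\Re\omega]$ and $\y=[\Im\omega]$; the same letters denote the absolute classes. The Masur--Veech measure class is the Lebesgue class in these coordinates. Put
$$
F_j=E_1\oplus\dots\oplus E_j,\qquad \Lambda_j=E_{-1}\oplus\dots\oplus E_{-j},\qquad 1\le j\le\rho .
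$$
These are isotropic flags, with $F_1=\R\y$ and $\Lambda_1=\R\x$, and
\begin{equation}\label{Ei}
E_i=F_i\cap\Lambda_{i-1}^\perp .
\end{equation}
The flag $\Lambda$ is the asymptotic flag of the vertical measured foliation, and $F$ is that of the horizontal one \cite{Z1}. Thus, locally and up to null sets, $\Lambda$ is a function of $\x$ alone and $F$ is a function of $\y$ alone.

\begin{lemma}\label{support}
Let $\X$ be any differential, and let $L_1\subset\dots\subset L_\rho$ be any isotropic flag in $H^1(M,\R)$ with $L_1=\R\x$. Every neighbourhood of $(\X,L)$ contains $(\X',\Lambda(\X'))$ for a set of $\X'$ of positive measure. The same holds for $F$, with $\y$ in place of $\x$.
\end{lemma}

\begin{proof}
Rotation by $\pi/2$ interchanges the two assertions, so we prove the first. Let $Z$ be the set of pairs $(\X,L)$ that have the stated property. It is closed, and its fibres $Z_\X$ are compact and non-empty. We regard them as sets of isotropic flags in the symplectic space $\x^\perp/\R\x$. The fibre $Z_\X$ depends only on the germ at $\x$ of the function $\Lambda(\cdot)$ defined near $\X$.

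Suppose that $\X$ has a vertical cylinder with core curve $\gamma$, and let $\gamma^*$ be the class given by intersection with $\gamma$. The Dehn twist along $\gamma$, or its inverse, acts on cohomology by
$$
\tau u=u+u(\gamma)\gamma^* ,
$$
and $\tau\x=\x$. We claim that $\tau Z_\X=Z_\X$. Shearing the cylinder vertically gives the path $(\x,\y+t\,\y(\gamma)\gamma^*)$, $0\le t\le1$. It joins $\X$ to its image under the twist. The real part is constant along this path, so the germ of $\Lambda(\cdot)$ at $\x$ is the same at its two ends. At the far end this germ is $\tau\Lambda(\tau^{-1}\,\cdot)$. Since $\tau$ is linear and fixes $\x$, the claim follows.

The map $\X\mapsto Z_\X$ is upper semicontinuous. By Fort's theorem \cite{Fo}, it is continuous for the Hausdorff metric at a dense set of points. As $Z$ is closed, it suffices to prove that $Z_\X$ contains all flags when $\X$ is a point of continuity.

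Fix such an $\X$, an absolute class $e\in\x^\perp$ and $t\in\R$. Differentials whose vertical foliation consists of a single cylinder are dense in $\HH$ \cite{Z2}. Choose such differentials $\X_n\to\X$, with core curves $\gamma_n$. In absolute cohomology $\x_n=c_n\gamma_n^*$, with $c_n\ne0$. Choose $e_n\in\x_n^\perp$ with $e_n\to e$; then $e_n(\gamma_n)=0$. Lift $e_n$ to a relative class, and let $\X_n'$ have periods
$$
(\x_n',\y_n)=(\x_n+\eps_ne_n,\ \y_n).
$$
Take $\eps_n>0$ so small that $\X_n'\to\X$, that $\eps_n/c_n\to0$, and that the cylinder persists on $\X_n'$. It remains vertical because $e_n(\gamma_n)=0$.

We have $\gamma_n^*=(\x_n'-\eps_ne_n)/c_n$. Hence the powers of the twist along $\gamma_n$ act on $(\x_n')^\perp/\R\x_n'$ by the maps
$$
u\mapsto u+k\,(\eps_n/c_n)^2\langle u,e_n\rangle e_n,\qquad k\in\Z .
$$
These maps preserve $Z_{\X_n'}$. Choose $k=k_n$ so that $k_n(\eps_n/c_n)^2\to t$. Since $Z_{\X_n'}\to Z_\X$, the transvection $u\mapsto u+t\langle u,e\rangle e$ preserves $Z_\X$. Transvections generate the symplectic group of $\x^\perp/\R\x$, and this group is transitive on isotropic flags. So $Z_\X$ contains all of them.
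\end{proof}

\subsection{Proof of Theorem \ref{ergodic}.}

Suppose that $\Prob^{(i)}$ is not ergodic. Since $\Prob$ is ergodic, there is an invariant measurable orientation of the line $E_i$. It orients the line $F_i/F_{i-1}$. It also orients $\Lambda_i/\Lambda_{i-1}$, if we require the cup product of positive vectors of $E_i$ and of $\Lambda_i/\Lambda_{i-1}$ to be positive.

We apply Hopf's argument. Consider the continuous bundle of flags $F$ with an orientation of $F_i/F_{i-1}$. The invariant orientation and its opposite define two distinct ergodic measures on this bundle. Typical nearby differentials of area one with the same $\y$ have the same flag $F$ and are backward asymptotic \cite{V3,F2}. If they are given the same orientation, they have the same backward Birkhoff averages, and so are generic for the same measure. Hence the invariant orientation of $F_i/F_{i-1}$ is locally a function of $\y$, up to null sets. In the same way, the orientation of $\Lambda_i/\Lambda_{i-1}$ is locally a function of $\x$.

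Work in a product chart around a point $(\x^0,\y^0)$. Choose a symplectic basis $e_{\pm1},\dots,e_{\pm\rho}$ with $e_1\in\R\y^0$ and $e_{-1}\in\R\x^0$, and put
$$
G=\spn(e_1,\dots,e_{i-1}),\qquad L=\spn(e_{-1},\dots,e_{-(i-1)}).
$$
By Lemma~\ref{support} there are typical points $\y,\y'$ near $\y^0$ whose flags $F,F'$ have the following property. Both $F_{i-1}$ and $F'_{i-1}$ are close to $G$, the space $F_i$ is close to $G+\R e_i$, and $F_i'$ is close to $G+\R e_{-i}$.

Let $w\in F_i\cap L^\perp$ and $w'\in F_i'\cap L^\perp$ be the positively oriented unit vectors. Their directions are close to those of $\pm e_i$ and $\pm e_{-i}$, and they vary continuously when $L$ is perturbed. Choose $e\in\spn(e_i,e_{-i})$ with
$$
\langle w,e\rangle>0>\langle w',e\rangle .
$$
By Lemma~\ref{support} again, the pair $(\Lambda_{i-1},\Lambda_i)$ is close to $(L,L+\R e)$ for a set of $\x$ of positive measure. By (\ref{Ei}), for these $\x$ the points $(\x,\y)$ and $(\x,\y')$ give opposite orientations of $\Lambda_i/\Lambda_{i-1}$. This contradicts the fact that this orientation depends only on $\x$. \qed

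\section{Proof of the Universality Theorem.}\label{proofmain}

\subsection{The support of the distribution of a cocycle.}

\begin{proposition}\label{positive}
Let $2\le i\le\rho$, and let $\mathcal O$ be a weakly open set meeting $\PP$. Then
$$
\Prob^{(i)}\big\{(\X,v):\ \St(\Phi_v(\cdot,1))\in\mathcal O\big\}>0 .
$$
\end{proposition}

\begin{proof}
Take a Rauzy class on $m$ letters that represents $\HH$. It contains a permutation $\pi$ with $\pi(1)=m$ and $\pi(m)=1$ \cite{Ra}. Some two of the remaining letters are interchanged by $\pi$; otherwise $\pi$ would be an exchange of three blocks, and the genus would be one. Together with $1$ and $m$, they form a set $\mathcal A$ of four letters on which $\pi$ restricts to $(4321)$.

We use Veech's zippered rectangles $(\la,\pi,\delta)$ \cite{V2,B}. Here $\la$ ranges over $\R^m_{>0}$ and $\delta$ over an open convex cone, and these are the period coordinates $\x$ and $\y$, up to sign. The vertical flow is the special flow over $(\la,\pi)$ with heights $h_\alpha(\delta)$. We rescale $\la$ when area one is needed. Each rectangle gives a homology class $\gamma_\alpha$, with $\y(\gamma_\alpha)=h_\alpha$.

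The horizontal foliation depends only on $\delta$. By (B1), for almost every $\delta$ and every $v\in F_\rho$, the restrictions of $\Phi_v$ to the rectangles form a profile $\phi(v)$. It is linear in $v$, does not depend on $\la$, and has slopes $v(\gamma_\alpha)/h_\alpha$. We have
$$
\Phi_v(\cdot,T)=\xi(\phi(v),\la,T).
$$

The four classes $\gamma_\alpha$, $\alpha\in\mathcal A$, have an invertible intersection matrix, so they are independent. Thus the classes $v$ with equal slopes on $\mathcal A$ form a subspace of codimension three. It cannot contain the hyperplane $\y^\perp$. By Lemma~\ref{support}, for a set of $\delta$ of positive measure there is $v\in F_2$ whose slopes on $\mathcal A$ are not all equal. Fix a typical $\delta$ in this set, and such a vector $v$.

By Proposition~\ref{profile} and property (i), there are $\la^0\in\R^m_{>0}$ and a rational $T>0$ such that
\begin{equation}\label{inO}
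\St(\xi(\phi(v),\la^0,T))\in\mathcal O .
\end{equation}
Let $\x^0$ be the class corresponding to $\la^0$. Then $\langle\x^0,\y\rangle\ne0$. Subtracting a multiple of $\y$ from $v$ does not affect (\ref{inO}), so we may assume that $\langle v,\x^0\rangle=0$.

Choose a basis $\y,v_2,\dots,v_i$ of $F_i$ with $v_2=v$ and $\langle v_j,\x^0\rangle=0$ for all $j$. The vectors $v_2,\dots,v_i$ span an isotropic subspace of the symplectic space $\{\x^0,\y\}^\perp$. Complete them to a symplectic basis of that space, let $v_j^*$ be the vector dual to $v_j$, and put
$$
L=\spn(\x^0,v_3^*,\dots,v_i^*).
$$
Then $L$ is isotropic of dimension $i-1$, and $F_i\cap L^\perp=\R v$. The intersection is transverse, so it depends continuously on $L$.

By Lemma~\ref{support}, the pair $(\la,\Lambda_{i-1})$ lies in any prescribed neighbourhood of $(\la^0,L)$ for a set of $\la$ of positive measure. For these $\la$, formula (\ref{Ei}) shows that $E_i$ is spanned by a vector $v'\in F_i$ close to $v$. If the neighbourhood is small enough, continuity gives
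$$
\St(\Phi_{v'}(\cdot,T))=\St(\xi(\phi(v'),\la,T))\in\mathcal O .
$$

By Fubini's theorem, and since there are countably many rational $T$, this inclusion holds with one value of $T$ on a set of positive measure $\Prob^{(i)}$. Apply the lifted flow for time $\log T$ and use (B1).
\end{proof}

\subsection{Proof of Theorem \ref{main}.}

Consider the countably many L\'evy--Prohorov balls with rational radii and with centres in a countable dense subset of $\PP$. Fix such a ball $\mathcal O$ and an index $i\ge2$. By Proposition~\ref{positive} and (B2), there is $c>0$ for which the set
$$
\mathcal G=\big\{(\X,v):\ \St(\Phi_v(\cdot,1))\in\mathcal O,\ \Var\Phi_v(\cdot,1)\ge c^2\big\}
$$
has positive measure. By Theorem~\ref{ergodic}, for almost every $\X$ and both unit vectors $v\in E_i(\X)$, the lifted orbit of $(\X,v)$ lies in $\mathcal G$ for a set of times $s$ of positive density. For these $s$, property (B1) gives
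\begin{equation}\label{good}
\St(\Phi_v(\cdot,e^s))\in\mathcal O,\qquad
\sqrt{\Var\Phi_v(\cdot,e^s)}\ge c\,|\mathbf A(s,\X)v|=e^{(\theta_i+o(1))s}.
\end{equation}
Take $\X$ in the set of full measure on which this holds for all $i$ and all the balls.

Let $f\in Lip^+_{w,0}(\X)$ satisfy $\Phi_f^+\ne0$. Write the first non-zero component of $\Phi_f^+$ as $\kappa\Phi_v$, where $\kappa>0$, $v\in E_i$ and $|v|=1$. By (B2) and (B3),
$$
\sup_p\Big|\int_0^{e^s}f(h_t^+p)\,dt-\kappa\Phi_v(p,e^s)\Big|=O\big(e^{(\theta_{i+1}+\eps)s}\big).
$$
Take $\eps<\theta_i-\theta_{i+1}$. Along the times (\ref{good}), this error is negligible compared with the standard deviation. So the two normalized random variables differ by $o(1)$ in $L^2$. Thus $\mm[f,s;1]$ lies in the ball concentric with $\mathcal O$ and of twice the radius, for a set of $s$ of positive lower density. Every open set meeting $\PP$ contains one of these doubled balls. \qed

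\section{Limit Measures in the Space of Paths.}

We prove Theorem~\ref{compact}. Let $\mm_n\to\mm$ be the given distributions on $C[0,1]$.

The number of incoming and outgoing vertical separatrices depends only on the stratum. Enumerate them on each $\X_n$. Let $G_{j,n}(t)$ be the value of $\Phi_n$ on the segment of length $t$ of the $j$-th separatrix that is adjacent to its zero.

Move a vertical arc horizontally to the right until it first meets a zero. This happens because the horizontal foliation is minimal. Only one point of the arc meets a zero, because there are no vertical saddle connections. By holonomy invariance and continuity, we obtain the following description. On any time interval of length $\eta$, the path $\tau\mapsto\Phi_n(p,\tau)$ consists of at most two {\it pieces}. Up to an additive constant and a reversal of time and sign, each piece is the restriction of some $G_{j,n}$ to an interval $[0,t]$ with $t\le\eta$.

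After passing to a subsequence finitely many times, we may assume that each index $j$ is of one of two kinds:
\begin{enumerate}
\item {\it good}: the family $(G_{j,n})_n$ is equicontinuous on some interval $[0,t_j]$, $t_j>0$;
\item {\it bad}: no subsequence of $(G_{j,n})_n$ is equicontinuous on any interval $[0,t]$, $t>0$.
\end{enumerate}
Choose an integer $K\ge1$ with $1/K\le t_j$ for all good $j$. Let $\varpi$ be a non-decreasing common modulus of continuity on $[0,1/K]$ of the functions $G_{j,n}$ with $j$ good. Cut $[0,1]$ into $K$ equal intervals, so that every path consists of at most $2K$ pieces. For $r\ge0$, let $\mathcal C_r$ be the closed set of $\zeta\in C[0,1]$ such that $\zeta(0)=0$ and
$$
|\zeta(u)-\zeta(u')|\le2K\big(\varpi(|u-u'|)+r\big)\qquad\text{for all }u,u'\in[0,1].
$$
The set $\mathcal C_0=\bigcap_{r>0}\mathcal C_r$ is compact by the Arzel\`a--Ascoli theorem.

Fix $\eps>0$ and $r>0$. By Prohorov's theorem there is a compact set $\mathcal K\subset C[0,1]$ with $\mm_n(\mathcal K)\ge1-\eps$ for all $n$. Choose $t>0$ so that functions in $\mathcal K$ oscillate by at most $r$ on intervals of length $t$.

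For large $n$, no path of $\Phi_n$ that lies in $\mathcal K$ has a piece with a bad index and of length at least $t$. Otherwise, for some bad $j$, a subsequence of $G_{j,n}$ would be equicontinuous on $[0,t]$. So for large $n$ all these paths belong to $\mathcal C_r$, and $\mm_n(\mathcal C_r)\ge1-\eps$. Since $\mathcal C_r$ is closed, $\mm(\mathcal C_r)\ge1-\eps$. As $\eps$ and $r$ are arbitrary, $\mm(\mathcal C_0)=1$.

Almost every $\X$ has no horizontal or vertical saddle connections. Hence every measure in $\mathfrak N_1=\mathfrak N_2$ is a limit of the kind just considered. \qed

\section{Continuous Cocycles.}

We prove Proposition~\ref{continuous}. The symbolic coding of \cite{B}, induced on a cylinder with a positive matrix, gives an invertible ergodic transformation of a probability space and a matrix cocycle $\mathbb A(n,\cdot)$ over it. The logarithms of the norms of this cocycle and of its inverse are integrable.

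A cocycle $\Phi\in\B_c^+$ is determined by the vector $v$ of its values on the Markovian arcs of level zero. Its values on the arcs of level $-n$ form the vector $\mathbb A(-n,\cdot)v$, which tends to zero by uniform continuity. Moreover, $\Phi\in\B^+$ exactly when $v$ lies in the strictly unstable space $E^u$.

It therefore suffices to show that the measurable invariant subbundle
$$
V=\{v:\ \mathbb A(-n,\cdot)v\to0\ \text{as}\ n\to\infty\}
$$
equals $E^u$. By the Oseledets theorem, $V=E^u\oplus V^0$, where $V^0$ is the intersection of $V$ with the neutral subspace. Suppose that $V^0\ne0$. The logarithm of the absolute value of the determinant of $\mathbb A(1,\cdot)$ on $V^0$ is integrable, and its integral is zero. By Atkinson's theorem \cite{At}, its backward Birkhoff sums almost surely return infinitely often to $[-1,1]$. But the restriction of $\mathbb A(-n,\cdot)$ to $V^0$ tends to zero, so these sums diverge. Hence $V^0=0$. \qed

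\end{document}
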